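\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assume}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[$k$-core in percolated dense graph sequences]{A short proof for the size of the $k$-core in percolated dense graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be $n$-vertex graphs with bounded edge weights that converge in the cut metric to a graphon $W$, and let $G_n(\frac cn)$ be obtained from $G_n$ by bond percolation. Bayraktar, Chakraborty and Zhang proved that
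\[
\text{size of the $k$-core of } G_n\Big(\frac cn\Big)=n\,\P_{X^{cW}}(\cA)+o_p(n)
\]
whenever the probability on the right is continuous at $c$. Here $\cA$ is the event that the branching process $X^{cW}$ contains an infinite $k$-regular tree through its root. We give a short, self-contained proof. Monotonicity shows that, after a small random change of $c$, each step of the natural recursion holds approximately with probability $1-O(1/n)$. This lets us follow the peeling process for $n/\sqrt{\log n}$ rounds. Many of these rounds delete very few vertices, and sprinkling stops the process at one of them.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$. The $k$-core of a graph, a notion due to Bollob\'as \cite{Bol}, is what remains when vertices of degree less than $k$ are peeled off until there are none. Pittel, Spencer and Wormald \cite{PSW} found its threshold and size in the binomial random graph. Shorter proofs, which also treat prescribed degree sequences, were given by Molloy \cite{Mol} and by Janson and Luczak \cite{JL}. Riordan \cite{Rio} treated inhomogeneous random graphs by constructing a delicate local event that forces a vertex into the core. Cooley, Lee and Ravelomanana \cite{CLR} analyse general message passing rules at a stable fixed point, for multi-type graphs that are uniform given their type-degrees. Recently Dhara, Pandey and Schulman \cite{DPS} gave a necessary and sufficient condition for the size of a core to be determined by the local limit. They report that a companion paper, which we have not seen, verifies the condition for inhomogeneous random graphs.

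This note concerns percolation on a convergent sequence of dense weighted graphs $G_n$, the model of \cite{BBCR}. Bayraktar, Chakraborty and Zhang \cite{BCZ} showed that, under a continuity assumption, the proportion of vertices in the $k$-core of $G_n(\frac cn)$ converges to a branching process probability. In the arXiv version of \cite{BCZ}, the upper bound uses the BKR inequality, expansions in homomorphism densities and a tightness argument. The lower bound splits the limit into irreducible pieces, approximates these by step kernels, and proves a continuity theorem for branching processes. It then appeals to a variant of the main theorem of \cite{Rio}.

Our contribution is a direct proof of the same theorem that needs none of these steps. It uses no earlier result on cores, no coupling with a branching process and no stability analysis of a fixed point. The only outside tools are Russo's formula and Le Cam's inequality.

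Let us describe the idea. Local computations control a bounded number of peeling rounds, and the difficulty is to exclude a collapse at a later time. We work with sets $B_t$, defined by recursively removing one vertex, which grow when edges are added. By Russo's formula, removing a typical vertex changes $|B_t|$ by $O(1)$ on average over the edge density, \emph{however large $t$ is}. A second moment computation then shows that the step from $B_t$ to $B_{t+1}$ follows the branching process recursion with probability $1-O(1/n)$. This gives the upper bound. By a union bound, it also shows that the expected number of vertices survives $n/\sqrt{\log n}$ rounds. Many of those rounds delete only $O(\sqrt{\log n})$ vertices. In at least one of them, a few extra random edges rescue every vertex that was about to be deleted, and the peeling stops.

Several ingredients are borrowed. Removing a vertex to gain independence is the cavity method \cite{MM}. The sets $B_t$ are a version of Warning Propagation for the core \cite{CCKS}, run on the tree of self-avoiding walks as in \cite{Wei}. Cavity-type equations have been derived from second moment estimates \cite{Cha} and by averaging over a small perturbation \cite{Mon}. Sprinkling is classical; see \cite{AKS}. Comparison with a slightly smaller edge density is the way the continuity assumption enters in \cite{Rio,BCZ} as well, and the use of the cut norm as an operator norm follows \cite{BJR}. What we believe to be new is an estimate that is uniform in $t$ (Proposition~\ref{prop:main}), and its combination with sprinkling at a round with few deletions.

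Section~\ref{sec:results} states the theorem and fixes notation. Section~\ref{sec:upper} proves the main estimate and the upper bound, and Section~\ref{sec:lower} proves the lower bound.

\section{Main results and discussions}\label{sec:results}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,\infty)$. The cut norm of an integrable function $U$ on $[0,1]^2$ is $\|U\|_\square=\sup_{S,S'}|\int_{S\times S'}U|$, the supremum being over measurable sets. Let $G_n$ be a graph on $[n]$ with symmetric edge weights $a_{xy}=a^n_{xy}\in[0,\bar a]$. Split $[0,1]$ into consecutive intervals $J_1,\dots,J_n$ of length $1/n$, and let $W_{G_n}$ equal $a_{xy}$ on $J_x\times J_y$. We say that $G_n$ converges to $W$ if $\|W_{G_n}-W\|_\square\to0$. The random graph $G_n(\frac cn)$ contains each pair $xy$ independently with probability $\min\{ca_{xy}/n,1\}$. We write $C_k(F)$ for the number of vertices in the $k$-core of a graph $F$.

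In the branching process $X^W$, the root has a uniform type in $[0,1]$, and the types of the children of a particle of type $x$ form a Poisson process with intensity $W(x,y)\,dy$. Let $\mathbb T_t$ be the rooted tree of height $t$ in which the root has $k$ children and every other node of depth less than $t$ has $k-1$ children. Let $\cA_t$ be the event that the family tree contains a copy of $\mathbb T_t$ with the same root. Put $\cA=\bigcap_t\cA_t$ and
\[
\rho(\lambda)=\P_{X^{\lambda W}}(\cA).
\]

\begin{assume}\label{as:cont}
The function $\rho$ is continuous at the point $c>0$.
\end{assume}

\begin{thm}[\cite{BCZ}]\label{thm:main}
Suppose that the graphs $G_n$ have edge weights in $[0,\bar a]$ and converge to a graphon $W$. Under Assumption~\ref{as:cont},
\[
C_k\Big(G_n\Big(\frac cn\Big)\Big)=n\,\P_{X^{cW}}(\cA)+o_p(n).
\]
\end{thm}

Multiplying the weights by $c$, we may take $c=1$. Loops play no role, so we take $a_{xx}=0$. Convergence forces $W\le\bar a$ almost everywhere, and we assume this everywhere. Write $H_\lambda=G_n(\frac\lambda n)$. Without using Assumption~\ref{as:cont}, we shall prove that
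\begin{equation}\label{eq:sandwich}
\lim_{\mu\uparrow1}\rho(\mu)-o_p(1)\le\frac{C_k(H_1)}{n}\le\rho(1)+o_p(1).
\end{equation}
This implies the theorem.

\begin{rmk}
The case $a_{xy}=1$ for $x\ne y$ gives a proof of the law of large numbers in \cite{PSW}. The probabilistic part of the lower bound, Proposition~\ref{prop:barrier}, holds for arbitrary bounded weights, convergent or not.
\end{rmk}

We now fix the notation for both halves of the proof. For $\ell\ge1$ let $\Psi_\ell(s)=\P(\mathrm{Poi}(s)\ge\ell)$. This function is increasing and $1$-Lipschitz, and $\Psi_\ell(0)=0$. Le Cam's inequality \cite{LeC} states that a sum $Z$ of independent Bernoulli$(p_i)$ variables satisfies
\begin{equation}\label{eq:lecam}
\Big|\P(Z\ge\ell)-\Psi_\ell\Big(\sum_ip_i\Big)\Big|\le\sum_ip_i^2 .
\end{equation}

We identify functions on $[n]$ with functions on $[0,1]$ that are constant on each $J_x$. Integrals and $L^1$ norms are taken over $[0,1]$. Define
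\[
Tf(x)=\int W(x,y)f(y)\,dy,\qquad T_nf(x)=\int W_{G_n}(x,y)f(y)\,dy .
\]
Then $T_nf$ is always a function on $[n]$, and $T_n\one_S(x)=\frac1n\sum_{y\in S}a_{xy}$ for $S\subset[n]$. We need two facts about these operators. First,
\begin{equation}\label{eq:cut}
\|T_nf-Tf\|_1\le\delta_n:=2\|W_{G_n}-W\|_\square\qquad\text{for }0\le f\le1 .
\end{equation}
This is immediate for indicator functions, by splitting according to the sign of $T_nf-Tf$, and follows in general from $f=\int_0^1\one_{\{f>s\}}\,ds$. Second, since the weights are at most $\bar a$, for $f,g\ge0$ we have at every point
\begin{equation}\label{eq:lip}
T_n\Psi_\ell(f)\ge T_n\Psi_\ell(g)-\bar a\,\|(g-f)^+\|_1 .
\end{equation}

Finally, put $h^\lambda_0=\lambda T1$ and $h^\lambda_{t+1}=\lambda T\Psi_{k-1}(h^\lambda_t)$. In $X^{\lambda W}$, count the children of a particle of type $x$ that are roots of complete $(k-1)$-ary trees of height $t$. By induction and Poisson thinning, their number is Poisson with mean $h^\lambda_t(x)$. Hence $\P_{X^{\lambda W}}(\cA_{t+1})=\int\Psi_k(h^\lambda_t)$. Also by induction, $h^\lambda_t(x)$ is non-increasing in $t$, and is continuous and non-decreasing in $\lambda$. By dominated convergence, $h^\lambda=\lim_th^\lambda_t$ satisfies
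\begin{equation}\label{eq:fixed}
h^\lambda=\lambda T\Psi_{k-1}(h^\lambda),\qquad\rho(\lambda)=\int\Psi_k(h^\lambda).
\end{equation}

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

We define a recursion on graphs, show that on the random graph it imitates the recursion for $h^\lambda_t$, and apply it for a bounded number of steps. The first two subsections are used again for the lower bound. They do not require $G_n$ to converge.

\subsection{Recursive formula}

For a graph $F$ on $[n]$, let $N_F(v)$ be the set of neighbours of $v$. Let $F-v$ be the graph on $[n]$ obtained by deleting all edges at $v$. The peeling process is the decreasing sequence
\[
R_0(F)=[n],\qquad R_{t+1}(F)=\{v:|N_F(v)\cap R_t(F)|\ge k\}.
\]
We compare it with the sets defined by $B_0(F)=[n]$ and
\begin{align*}
B_{t+1}(F)&=\{v:|N_F(v)\cap B_t(F-v)|\ge k-1\},\\
A_{t+1}(F)&=\{v:|N_F(v)\cap B_t(F-v)|\ge k\}.
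\end{align*}
By induction on $t$, the sets $B_t(F)$ and $A_t(F)$ can only grow when edges are added to $F$.

\begin{lem}\label{lem:tree}
Let $t\ge1$.
\begin{enumerate}
\item[(i)] $A_t(F)\subset R_t(F)$.
\item[(ii)] If $v$ is in the $k$-core of $F$ but not in $A_t(F)$, then $F$ contains a path $v=v_0,\dots,v_j$ with $j<t$, together with an edge $v_jv_i$ for some $i\le j-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Unwind the definition. It says that $v\in A_t(F)$ if and only if some homomorphism $\mathbb T_t\to F$ sends the root to $v$ and is injective on every set of siblings and on every path descending from the root.

Such a map sends the $k$ neighbours of any non-leaf to distinct vertices. By induction on $s$, it therefore sends every node of depth at most $t-s$ into $R_s(F)$. Taking $s=t$ gives (i).

If $v$ is in the core, map $\mathbb T_t$ greedily into the core, starting at $v$. Send the children of each node to distinct neighbours of its image, avoiding the image of its parent. If $v\notin A_t(F)$, some descending path is mapped to a non-backtracking walk that repeats a vertex. The first repetition gives (ii).
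\end{proof}

\subsection{The main estimate}\label{sec:estimate}

Fix an interval of length $\vep>0$ in $[0,2]$, and let $\Lambda$ be uniform on it. Given $\Lambda$, let $H$ be distributed as $H_\Lambda$. We assume that $n\ge4\bar a$. In this subsection the implied constants depend only on $\bar a$ and $\vep$.

\begin{lem}\label{lem:russo}
Let $\Phi$ be a function from graphs on $[n]$ to $[0,n]$ that does not decrease when edges are added. Then
\[
\sum_{v\in[n]}\E\big[\Phi(H)-\Phi(H-v)\big]=O(n).
\]
\end{lem}

\begin{proof}
Fix $\lambda\in[0,2]$, and write $p_e=\lambda a_e/n$. Let $\Delta_e\Phi(F)\ge0$ be the value of $\Phi$ with the edge $e$ present minus its value with $e$ absent. Deleting the edges at $v$ one at a time, we get
\[
\E\big[\Phi(H_\lambda)-\Phi(H_\lambda-v)\big]=\sum_{y\ne v}p_{vy}\,\E\,\Delta_{vy}\Phi(H_\lambda^{v,y}),
\]
where $H_\lambda^{v,y}$ is $H_\lambda$ without the edges $vz$, $z<y$. This graph has the law of $H_\lambda$ conditioned on the absence of those edges, an event of probability at least $(1-2\bar a/n)^n\ge e^{-4\bar a}$. Hence $\E\,\Delta_{vy}\Phi(H_\lambda^{v,y})\le e^{4\bar a}\,\E\,\Delta_{vy}\Phi(H_\lambda)$. Summing over $v$,
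\[
\sum_v\E\big[\Phi(H_\lambda)-\Phi(H_\lambda-v)\big]\le2e^{4\bar a}\sum_ep_e\,\E\,\Delta_e\Phi(H_\lambda)=2e^{4\bar a}\lambda\frac{d}{d\lambda}\E\,\Phi(H_\lambda).
\]
The equality is Russo's formula \cite{Rus}: $\E\,\Phi$ is affine in each $p_e$, with slope $\E\,\Delta_e\Phi$. The average of the right-hand side over our interval is at most $4e^{4\bar a}n/\vep$.
\end{proof}

The counterpart of $h_t^\Lambda$ in the graph $H$ is the random function
\[
f_t=\Lambda\,T_n\one_{B_t(H)} .
\]

\begin{prop}\label{prop:main}
Let $(S,\ell)$ be either $(B_{t+1},k-1)$ or $(A_{t+1},k)$. Uniformly over all $t\ge0$ and all deterministic $g:[n]\to[0,1]$,
\[
\E\bigg[\Big(\frac1n\sum_vg(v)\big[\one_{S(H)}(v)-\Psi_\ell(f_t(v))\big]\Big)^2\bigg]=O\Big(\frac1n\Big).
\]
\end{prop}

\begin{proof}
Let $\E_v$ denote conditional expectation given $(\Lambda,H-v)$, and let $I_v=\one_{S(H)}(v)$. We write $I_v-\Psi_\ell(f_t(v))=\xi_v+\zeta_v$, where
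\[
\xi_v=I_v-\E_vI_v,\qquad\zeta_v=\E_vI_v-\Psi_\ell(f_t(v)),
\]
and treat the two parts separately.

For $v,w\in[n]$, put $I_v^w=\one_{S(H-w)}(v)\le I_v$ and $\xi_v^w=I_v^w-\E_vI_v^w$. As the edges are independent given $\Lambda$, the variable $\xi_v^w$ is a function of $(\Lambda,H-w)$. Since $\E_w\xi_w=0$ and $|\xi_w|\le1$,
\[
|\E\,\xi_v\xi_w|=|\E\,(\xi_v-\xi_v^w)\xi_w|\le\E|\xi_v-\xi_v^w|\le2\,\E(I_v-I_v^w).
\]
Summing over $v$ and $w$ and applying Lemma~\ref{lem:russo}, we obtain
\[
\E\bigg[\Big(\frac1n\sum_vg(v)\xi_v\Big)^2\bigg]\le\frac2{n^2}\sum_w\E\big[|S(H)|-|S(H-w)|\big]=O\Big(\frac1n\Big).
\]

Given $(\Lambda,H-v)$, the number of neighbours of $v$ in $B_t(H-v)$ is a sum of independent Bernoulli variables, with mean $\Lambda T_n\one_{B_t(H-v)}(v)$. By \eqref{eq:lecam} and the inclusion $B_t(H-v)\subset B_t(H)$,
\[
|\zeta_v|\le\frac{4\bar a^2}n+\frac{2\bar a}n\big(|B_t(H)|-|B_t(H-v)|\big).
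\]
Lemma~\ref{lem:russo} now shows that $Y=\frac1n\sum_v|\zeta_v|$ has mean $O(1/n)$. Since $Y\le1$, also $\E Y^2=O(1/n)$.
\end{proof}

We record three consequences, all uniform in $t$. Taking $g(v)=a_{xv}/\bar a$ gives, for every vertex $x$,
\begin{equation}\label{eq:point}
\E\Big[\big(T_n\one_{S(H)}(x)-T_n\Psi_\ell(f_t)(x)\big)^2\Big]=O(1/n).
\end{equation}
Averaging this over $x$, with $S=B_{t+1}$, gives
\begin{equation}\label{eq:step}
\E\,r_t^2=O(1/n),\qquad\text{where }r_t=\|f_{t+1}-\Lambda T_n\Psi_{k-1}(f_t)\|_1 .
\end{equation}
Taking $g=1$ gives, for any deterministic $t=t(n)$,
\begin{equation}\label{eq:size}
\frac{|A_{t+1}(H)|}n=\int\Psi_k(f_t)+o_p(1).
\end{equation}

\subsection{Completing the proof of the upper bound}

Fix $\vep\in(0,1)$ and let $\Lambda$ be uniform on $[1,1+\vep]$, so that we may couple the graphs with $H_1\subset H$. By \eqref{eq:cut} and \eqref{eq:lip}, we have $\|f_0-h_0^\Lambda\|_1\le2\delta_n$ and
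\[
\|f_{t+1}-h^\Lambda_{t+1}\|_1\le r_t+2\bar a\,\|f_t-h^\Lambda_t\|_1+2\delta_n .
\]
Thus \eqref{eq:step} gives $\|f_t-h_t^\Lambda\|_1=o_p(1)$ for every fixed $t$.

The expected number of configurations in $H$ of the kind described in Lemma~\ref{lem:tree}(ii), with $t+1$ in place of $t$, is at most $\sum_{j\le t}jn^{j+1}(2\bar a/n)^{j+1}$. This is bounded in $n$. Together with \eqref{eq:size}, it follows that
\[
\frac{C_k(H_1)}n\le\frac{|A_{t+1}(H)|}n+o_p(1)\le\int\Psi_k(h_t^{1+\vep})+o_p(1).
\]
Letting $\vep\to0$ and then $t\to\infty$ proves the upper bound in \eqref{eq:sandwich}. \qed

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

For $0<\lambda<1$ and $\eta>0$, call $u:[n]\to[0,\infty)$ a \emph{$(\lambda,\eta)$-barrier} if
\[
u(x)\ge\eta\quad\text{and}\quad\lambda T_n\Psi_{k-1}(u)(x)\ge u(x)+\eta\qquad\text{whenever }u(x)>0 .
\]
We show that a barrier forces a large core, and that barriers exist.

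\begin{prop}\label{prop:barrier}
Fix $\lambda$ and $\eta$, and for each large $n$ let $u=u_n$ be a $(\lambda,\eta)$-barrier. Then
\[
\frac{C_k(H_1)}n\ge\int\Psi_k(u)-o_p(1).
\]
\end{prop}

\begin{lem}\label{lem:barrier}
Suppose that $G_n$ converges to $W$, and let $0<\mu<\lambda<1$. For every sufficiently small $\theta>0$ there is an $\eta>0$ such that, for all large $n$, some $(\lambda,\eta)$-barrier $u$ satisfies $\|u-h^\mu\|_1\le\theta$.
\end{lem}

Together with \eqref{eq:fixed}, these give $C_k(H_1)/n\ge\rho(\mu)-\theta-o_p(1)$. Letting $\theta\to0$ and $\mu\uparrow1$ yields the lower bound in \eqref{eq:sandwich}, and hence Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:barrier}}

Let $V=\{x:u(x)>0\}$. Set $a_{xy}=0$ unless $x,y\in V$. This can only shrink the core, and $u$ remains a barrier because $\Psi_{k-1}(0)=0$. Put $\vep=(1-\lambda)/2$, let $\Lambda$ be uniform on $[\lambda,\lambda+\vep]$, and define $H$, $f_t$ and $r_t$ as in Subsection~\ref{sec:estimate}. Let
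\[
m=\big\lceil n/\sqrt{\log n}\,\big\rceil,\qquad A=A_{m+1}(H).
\]

\medskip
\noindent\textbf{Step I: $A$ is large.}
Let $e_t=\|(u-f_t)^+\|_1$. Since $f_0\ge\lambda T_n1\ge u$, we have $e_0=0$. If $e_t\le\eta/\bar a$, then \eqref{eq:lip} gives
\[
\Lambda T_n\Psi_{k-1}(f_t)\ge\lambda T_n\Psi_{k-1}(u)-\bar ae_t\ge u\qquad\text{on }V,
\]
and so $e_{t+1}\le r_t$. By induction, $e_m\le r_{m-1}$ on the event $\max_{t<m}r_t\le\eta/\bar a$. But \eqref{eq:step} gives $\E\max_{t<m}r_t^2=O(m/n)=o(1)$. Hence $e_m=o_p(1)$, and by \eqref{eq:size},
\begin{equation}\label{eq:Alarge}
\frac{|A|}n\ge\int\Psi_k(u)-o_p(1).
\end{equation}

\medskip
\noindent\textbf{Step II: almost every vertex of $V$ has large weight to $A$.}
Put $\gamma=\eta\Psi_k(\eta)/3$, and call $x\in V$ \emph{weak} if $T_n\one_A(x)<\gamma$. As $u$ takes no values in $(0,\eta)$, we have $\Psi_k(u)\ge\Psi_k(\eta)\Psi_{k-1}(u)$, and therefore $T_n\Psi_k(u)\ge3\gamma$ on $V$. By \eqref{eq:lip} and $e_m=o_p(1)$, with probability $1-o(1)$ we have $T_n\Psi_k(f_m)\ge2\gamma$ on all of $V$. By \eqref{eq:point} and Chebyshev's inequality, the expected number of vertices at which $T_n\one_A$ and $T_n\Psi_k(f_m)$ differ by more than $\gamma$ is $O(1)$. So with probability $1-o(1)$ there are at most $m/4$ weak vertices.

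\medskip
\noindent\textbf{Step III: sprinkling stops the peeling.}
Let $H'$ be a copy of $H_\vep$ that is independent of $(\Lambda,H)$. Since $\Lambda+\vep\le1$, we may couple the graphs with $H\cup H'\subset H_1$. Condition on a value of $(\Lambda,H)$ with at most $m/4$ weak vertices, and write $R_t=R_t(H)$.

We have $R_1\subset V$, and $A\subset R_{m+1}$ by Lemma~\ref{lem:tree}(i). So the sets
\[
D_t=R_t\setminus R_{t+1},\qquad1\le t\le m,
\]
are disjoint subsets of $V\setminus A$. At most $m/2$ of them have more than $2n/m$ elements, and at most $m/4$ contain a weak vertex. Hence at least $m/4$ of them have at most $2\sqrt{\log n}$ elements and contain no weak vertex.

Say that $x\in V\setminus A$ is \emph{rescued} if it has at least $k$ neighbours in $A$ in the graph $H'$. These events depend on disjoint sets of edges, so they are independent. By \eqref{eq:lecam}, for large $n$ a vertex that is not weak is rescued with probability at least $q=\Psi_k(\vep\gamma)/2$, a positive constant. The probability that no $D_t$ consists entirely of rescued vertices is thus at most
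\[
\big(1-q^{2\sqrt{\log n}}\big)^{m/4}\le\exp\big(-n^{1-o(1)}\big)=o(1).
\]

Suppose that every vertex of $D_t$ is rescued. Then each vertex of $R_t$ has at least $k$ neighbours in $R_t$ in the graph $H\cup H'$. For vertices of $R_{t+1}$ this holds by definition, and for vertices of $D_t$ it holds because $A\subset R_t$. Hence the $k$-core of $H_1$ contains $R_t$, and so contains $A$. Now \eqref{eq:Alarge} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:barrier}}

Write $h=h^\mu$ and $\kappa=\lambda/\mu-1>0$. Define functions on $[n]$ by
\[
g=\mu T_n\Psi_{k-1}(h),\qquad u=g\,\one_{\{g\ge\theta\}} .
\]
By \eqref{eq:cut} and \eqref{eq:fixed}, $\|g-h\|_1\le\delta_n$. We claim that pointwise
\[
|u-h|\le2|g-h|+2\theta\,\one_{\{0<h<2\theta\}} .
\]
This is clear where $g\ge\theta$. Where $g<\theta$ the left side equals $h$, and either $h<2\theta$ or $h\le2(h-g)$. Integrating,
\[
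\|u-h\|_1\le2\delta_n+2\theta\,\mathrm{Leb}\{0<h<2\theta\}.
\]
The measure on the right tends to $0$ with $\theta$. So if $\theta$ is small enough, then for all large $n$ we have $\|u-h\|_1\le\theta$ and $\bar a\|u-h\|_1\le\kappa\theta/2$. Where $u>0$ we have $u=g\ge\theta$, and \eqref{eq:lip} gives
\[
\lambda T_n\Psi_{k-1}(u)\ge(1+\kappa)g-\bar a\|u-h\|_1\ge u+\kappa\theta/2 .
\]
Thus $u$ is a $(\lambda,\eta)$-barrier with $\eta=\theta\min\{1,\kappa/2\}$. \qed

\end{document}
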